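\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbc}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\etop}{e_{\mathrm{top}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The genus of hyperelliptic Albanese fibrations]{Improved upper bounds on the genus of hyperelliptic Albanese fibrations}
\author{Claude}
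\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $q(S)=1$ whose Albanese fibration is hyperelliptic of genus $g$, and put $\chi=\chi(\cO_S)$.
We prove that $g\leq \frac{72}{25}\chi^2+2\chi^{3/2}+8\chi$, which more than halves the leading coefficient in the bound of Ling and L\"u.
If $K_S^2\leq 8\chi+1$ or $\chi\leq 2$, we obtain the optimal bound $g\leq 2\chi^2+4\chi+1$, and we construct surfaces attaining it for every $\chi\geq 1$.
In particular, when $p_g(S)=q(S)=1$ the largest possible genus is $7$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are defined over $\bbc$.
Let $S$ be a minimal surface of general type whose Albanese image is a curve, and let
$$f:\,S\longrightarrow B$$
be its Albanese fibration. We write $g$ for the genus of a general fiber and $\chi$ for $\chi(\cO_S)$.
Surfaces of general type with given $\chi$ form a bounded family, so $g$ is bounded in terms of $\chi$.
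We study the following problem.

\begin{question}\label{question}
How large can $g$ be, for a given value of $\chi$, when $f$ is hyperelliptic?
\end{question}

The known results depend on $g(B)=q(S)$ and on $K_S^2$.
\begin{enumerate}
\item If $g(B)\geq 2$, the inequality $\chi\geq (g-1)(g(B)-1)$ gives $g\leq \chi+1$.\vspace{1mm}

\item If $g(B)=1$ and $K_S^2\leq 4\chi$, then $g$ is bounded linearly in $\chi$ \cite{LL2}. For hyperelliptic $f$ one has $g\leq 2\chi+2$, see \cite{Ish} and \cite[Thm\,3.1]{LL}.\vspace{1mm}

\item If $g(B)=1$, $K_S^2>4\chi$ and $f$ is hyperelliptic, Ling and L\"u \cite[Thm\,1.2]{LL} proved that
\begin{equation}\label{eq-LL}
g\leq \frac{25}{4}\chi^2+\frac{19}{2}\chi+2.
\end{equation}
For odd $g\geq 25$ and $\chi\geq 4$ they lowered the leading coefficient to $\frac{25}{8}$ \cite[Cor\,3.7]{LL}.
They also found examples in which $g$ grows like $\frac29\chi^2$ \cite[Example\,5.1]{LL}.
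\end{enumerate}

Our main result improves both the upper bound and the examples. It answers Question~\ref{question} for surfaces with $K_S^2\leq 8\chi+1$, and so in particular for all surfaces of non-positive signature.

\begin{theorem}\label{thm-main}
Let $S$ be a minimal surface of general type with $q(S)=1$ whose Albanese fibration is hyperelliptic of genus $g$.
\begin{enumerate}
\item One always has
\begin{equation}\label{eq-main-1}
g\leq \frac{72}{25}\chi^2+2\chi^{3/2}+8\chi.
\end{equation}
\item If $K_S^2\leq 8\chi+1$, or if $\chi\leq 2$, then
\begin{equation}\label{eq-main-2}
g\leq 2\chi^2+4\chi+1.
\end{equation}
\item For every $\chi\geq 1$ there is such a surface with $K_S^2=8\chi-2$ and $g=2\chi^2+4\chi+1$.
\end{enumerate}
\end{theorem}

We also obtain a bound that takes $K_S^2$ into account.

\begin{theorem}\label{thm-K2}
Let $S$ be as in Theorem~\ref{thm-main}, with $K_S^2\geq 4\chi$, and put $u=\big\lfloor (K_S^2-4\chi)/2\big\rfloor$. Then
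\begin{equation}\label{eq-K2}
g\leq \max\Big\{2\chi+2u+2,~~\chi+\frac{(u+2)(u+3)}{2}\Big\}.
\end{equation}
For all $\chi\geq1$ and $0\leq u\leq 2\chi-1$, the second term is the Albanese genus of such a surface with $K_S^2=4\chi+2u$.
\end{theorem}

For odd $g$ the second term is essentially the bound in \cite[Prop\,3.6]{LL}. The new point in \eqref{eq-K2} is that even genera obey it too.
Since $K_S^2\leq 9\chi$, it gives $g\leq \frac{25}{8}\chi^2+\frac{29}{4}\chi+3$ in all cases, which is better than \eqref{eq-main-1} when $\chi$ is small.

\begin{remark}
(1) We have not been able to decide whether \eqref{eq-main-2} holds when $\chi\geq 3$ and $K_S^2\geq 8\chi+2$. With no restriction on $K_S^2$, our results place the optimal leading coefficient between $2$ and $\frac{72}{25}$.

(2) The proofs of the upper bounds do not use $q(S)=1$. They apply to every relatively minimal hyperelliptic fibration over an elliptic curve with $\chi\geq 1$.

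(3) Theorem~\ref{thm-K2} rules out the series of even genus announced in \cite[Example\,5.6]{LL}, apart from its first member. The discrepancy is explained in Remark~\ref{rem-error}.
\end{remark}

For surfaces with $p_g=q=1$, the bound obtained in \cite[Thm\,1.4]{LL} is $g\leq 14$. Theorem~\ref{thm-main} gives the exact value.

\begin{corollary}\label{cor-chi=1}
If $S$ is a minimal surface of general type with $p_g(S)=q(S)=1$ whose Albanese fibration is hyperelliptic of genus $g$, then $g\leq 7$. The value $g=7$ occurs with $K_S^2=6$.
\end{corollary}

A surface with $p_g=q=1$, $K^2=6$ and Albanese genus $7$ was found earlier, by a different method, by Frapporti and Pignatelli \cite{FP}.

As in \cite{LL}, we follow Xiao \cite{Xiao} and view $S$ as a double cover of an elliptic ruled surface $P$.
The improvements come from the geometry of $P$.
If $P$ has invariant $-1$, its elliptic pencil bounds the multiplicities of the branch curve.
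If $P$ has invariant $0$, we use an involution which fixes the worst singular point of the branch curve and has a rational quotient.
For indecomposable $P$, this quotient is familiar from the Treibich--Verdier theory of tangential covers, see \cite[\S\,2]{Tre}.
Symmetric curves with a point of high multiplicity were used by Bauer and Szemberg on abelian surfaces \cite{Bau}, and curves of high multiplicity on elliptic ruled surfaces were constructed by Fuentes Garc\'ia \cite{Fue}.
The coefficient $\frac{72}{25}$ comes from Langer's orbifold Miyaoka--Yau inequality. The idea of varying the weight of the boundary in that inequality is taken from \cite{Lan,Miy}.

\vspace{2ex}
Section~\ref{sec-pre} collects what we need on double covers and elliptic ruled surfaces.
Section~\ref{sec-quadratic} contains the proofs of \eqref{eq-main-1} and \eqref{eq-K2}, and Section~\ref{sec-sharp} that of \eqref{eq-main-2}.
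The surfaces promised in Theorems~\ref{thm-main} and~\ref{thm-K2} are constructed in Section~\ref{sec-example}.

\section{Preliminaries}\label{sec-pre}
In Sections~\ref{sec-pre}--\ref{sec-sharp}, $f:S\to B$ is a relatively minimal hyperelliptic fibration of genus $g\geq 2$ over an elliptic curve, with $\chi\geq 1$.
Thus $S$ is minimal of general type.
Numerical equivalence is denoted by $\equiv$, and the topological Euler number by $\etop$.

\subsection{Invariants of hyperelliptic fibrations}\label{sec-inv}
The surface $S$ is birational over $B$ to a double cover of a $\bbp^1$-bundle $h:P\to B$.
The branch curve $R$ is reduced and divisible by $2$ in $\Pic P$. If $\Gamma$ is a fiber of $h$, then
$$R\equiv -(g+1)K_P+n\Gamma$$
for an integer $n$. Hence $R^2=4(g+1)n$ and $K_P\cdot R=-2n$.

Let $\wt P=P_\ell\to\dots\to P_0=P$ be the canonical resolution \cite[III.7]{BHPV}.
The $i$-th step blows up a singular point $x_i$ of $R_{i-1}$, where $R_0=R$.
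With $k_i=\lfloor \frac12\mult_{x_i}R_{i-1}\rfloor$, the reduced curve $R_i$ is the total transform of $R_{i-1}$ minus $2k_i$ times the exceptional curve. The last curve $\wt R=R_\ell$ is smooth. Put
$$T=\sum_i (k_i-1),\qquad \kappa=\max\{1,k_1,\dots,k_\ell\}.$$

We call $x_i$ \emph{essential} if $k_i\geq 2$.
A singular point is \emph{negligible} if neither it nor any point infinitely near to it is essential.
A non-negligible point either has multiplicity at least $4$, or is a triple point whose strict transform under one blow-up still has a triple point \cite[II.8]{BHPV}.

The exceptional curve enters $R_i$ only when the multiplicity at $x_i$ is odd. Therefore, for every integer $r$,
\begin{equation}\label{eq-mono}
\text{over a point of multiplicity $\leq 2r$, all multiplicities are $\leq 2r$.}
\end{equation}
In particular, if $x_i$ is infinitely near to $x_j$, then $k_j\geq k_i-1$.

By \cite[V.22]{BHPV}, the smooth double cover $\wt S$ of $\wt P$ satisfies
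$$2\chi=gn-\sum k_i(k_i-1),\qquad K_{\wt S}^2=2(g-1)n-2\sum(k_i-1)^2=4\chi-2n+2T.$$
As $K_S^2\geq K^2_{\wt S}$, we obtain
\begin{align}
gn&=2\chi+\sum k_i(k_i-1)\leq 2\chi+\kappa T,\label{eq-gn}\\
T&\leq n+\tfrac12(K_S^2-4\chi),\label{eq-T}\\
-\etop(\wt R)&=(K_{\wt P}+\wt R)\cdot \wt R=8\chi+2n-2\sum k_i.\label{eq-euler}
\end{align}
In particular $n\geq 1$. \emph{From now on $P$ is chosen so that $n$ is minimal}, as in \cite{Xiao}.

\begin{lemma}\label{lem-normal}
If $x_i$ is a point of $P$, then $2k_i\leq g+1$. Consequently $2\kappa\leq g+3$.
\end{lemma}
\begin{proof}
The elementary transformation at $x_i$ replaces $R^2$ by $R^2-4k_i^2+4(g+1-k_i)^2$, and hence $n$ by $n+g+1-2k_i$. This gives the first assertion. The second follows from \eqref{eq-mono}.
\end{proof}

Let $e\geq -1$ be the invariant of $P$, so that $-e$ is the least self-intersection of a section. Let $C_0$ be a section with $C_0^2=-e$.

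\begin{lemma}\label{lem-e}
\begin{enumerate}
\item If $e>0$, then $n\geq g$.
\item If $e=0$, then $n$ is even.
\item If $e=-1$, then $g+n$ is odd and $\kappa\leq 2n$.
\end{enumerate}
In particular, $n=1$ implies $\kappa\leq 2$.
\end{lemma}
\begin{proof}
The number $R\cdot C_0=n-(g+1)e$ is even. If $e>0$ it is at least $-e$, because $R$ is reduced. This proves everything except the bound on $\kappa$.

If $e=-1$, then $P$ is the symmetric square of $B$, ruled by the sum map.
The reduced fibers of the map $P\to B/\{\pm1\}$, $\{y,y'\}\mapsto \pm(y-y')$, are smooth elliptic curves $H$ with $H^2=K_P\cdot H=0$ and $H\cdot\Gamma\leq 4$.
Thus $R\cdot H=(R-H)\cdot H\leq 4n$.
So every point $x\in P$ has the following property: near $x$ the branch curve is contained in $H+R'$, where $H$ is a smooth curve through $x$ and $(H\cdot R')_x\leq 4n$.

At a point with this property the multiplicity is at most $4n+1$. If it is at most $4n$, we conclude by \eqref{eq-mono}.
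Otherwise the branch curve is $H+R'$, where $R'$ has multiplicity $4n$ and is not tangent to $H$.
The blow-up of $x$ then separates $H$ from $R'$. Hence the property holds at every point of the exceptional curve, with that curve in the role of $H$. By induction $\kappa\leq 2n$.
\end{proof}

\begin{remark}\label{rem-error}
The construction in \cite[Example\,5.6]{LL} needs a reduced branch curve with $e=-1$, $n=1$ and a point of multiplicity $2k$. By Lemma~\ref{lem-e} there is none for $k\geq3$.
Case (i) in the proof of \cite[Claim\,5.8]{LL} omits the curve $H$ through the blown-up point. Its strict transform has intersection number at most $3-2k$ with the divisor claimed there to be ample.
This does not affect the upper bounds of \cite{LL}, nor \cite[Example\,5.1]{LL}.
\end{remark}

\subsection{An involution on ruled surfaces of invariant zero}\label{sec-iota}
Let $P\to B=\bbc/\Lambda$ be any ruled surface with $e=0$. Then $K_P\equiv-2C_0$.
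We call a section of self-intersection zero \emph{minimal}, and we fix a point $p\in P$ lying on no minimal section.
Then $P\neq B\times\bbp^1$, and $P=(\bbc\times\bbp^1)/\Lambda$, where $\lambda\in\Lambda$ acts by
$$(z,w)\mapsto (z+\lambda,\rho(\lambda)w)\qquad\text{or}\qquad (z,w)\mapsto(z+\lambda,w+\bar\lambda).$$
Here $\rho$ is a non-trivial unitary character.
The minimal sections are $w=0,\infty$ in the first case, and $w=\infty$ in the second.
We may assume that $p=(0,1)$, respectively $p=(0,0)$. The formula
$$\iota(z,w)=(-z,1/w),\qquad\text{respectively}\qquad \iota(z,w)=(-z,-w),$$
defines an involution of $P$. It has eight fixed points, two over each point of $B[2]$, and $p$ is one of them.

Let $X\to P$ be the blow-up at $p$, with exceptional curve $E$.
We write $(a,b;\mu)$ for the numerical class $aC_0+b\Gamma-\mu E$. Its square is $2ab-\mu^2$, and $b\geq0$ for every curve.
On $X$, the involution $\iota$ fixes $E$ pointwise and has seven isolated fixed points. It acts trivially on numerical classes.

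An irreducible curve on $P$ of class $aC_0$ which is not a minimal section is disjoint from the minimal sections.
So the harmonic function $\log|w|$, respectively $w-\bar z$, is constant on it.
It follows that the irreducible curves on $X$ with $b=0$ are the following, all of them smooth:
\begin{itemize}
\item the curve $E$ and the minimal sections;
\item in the first case, if $\rho$ has finite order $N$, the curves $\{w^N=c\}$ with $c\in\bbc\setminus\{0,1\}$, of class $(N,0;0)$, and the strict transform $Z$ of $\{w^N=1\}$, of class $(N,0;1)$.
\end{itemize}

Let $\wh X\to X$ be the blow-up of the seven isolated fixed points, with exceptional curves $E_1,\dots,E_7$. Let
$$\pi:\wh X\longrightarrow Y=\wh X/\iota$$
be the quotient map, and let $\bar E,\bar E_i$ be the images of $E,E_i$. These are $(-2)$-curves.
The surface $Y$ is smooth, and it is rational because it is ruled over $B/\{\pm1\}$. Denote by $\Phi$ a fiber of this ruling.
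Omitting pull-backs under blow-ups from the notation, we have
$$\pi^*K_Y\equiv K_P\equiv-2C_0,\qquad \pi^*\Phi\equiv2\Gamma,\qquad \pi^*\bar E=2E.$$
For integers $a,k$ with $a$ even, put $L_{a,k}=-\frac a2K_Y+\Phi-k\bar E$. Then
\begin{equation}\label{eq-L}
\pi^*L_{a,k}\equiv(a,2;2k),\quad L_{a,k}^2=2(a-k^2),\quad K_Y\cdot L_{a,k}=-2,\quad L_{a,k}\cdot\bar E_i=0.
\end{equation}
The class $F_k=(k^2,2;2k)$ has square zero. For $C\equiv(a,b;\mu)$ one computes
\begin{equation}\label{eq-F}
F_k\cdot C=2a+k^2b-2k\mu,\qquad b\,(F_k\cdot C)=C^2+(\mu-kb)^2.
\end{equation}

\begin{lemma}\label{lem-curves}
Let $C\neq E$ be an irreducible curve on $X$ of class $(a,b;\mu)$.
\begin{enumerate}
\item If $\iota C\neq C$, then $C^2\geq\mu$. If in addition $C$ has geometric genus one and $a$ is even, then $C^2\geq 2\mu$.
\item If $\iota C=C$, let $\wh C\subset \wh X$ be its strict transform and $D=\pi(\wh C)$. Then
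$$C^2\geq \wh C^2=4p_a(D)-4+2b.$$
\item In all cases $C^2\geq-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\xi$ is a local equation of $C$ at $x\in E$, then $\xi-\iota^*\xi$ vanishes on $E$. Hence $(C\cdot\iota C)_x\geq (C\cdot E)_x$, and $C^2=C\cdot \iota C\geq\mu$.

Under the additional assumption, the normalization of $C$ is an \'etale cover of $B$ of even degree. It therefore factors through an isogeny $B'\to B$ of degree two.
On $X'=X\times_BB'$, the preimage of $C$ splits as $C'+C''$, and that of $E$ as $E'+E''$.
The involution $(\iota,-1)$ fixes $E'+E''$ pointwise, acts trivially on numerical classes, and does not preserve $C'$.
The argument above gives $C'^2\geq C'\cdot(E'+E'')=\mu$.
On the other hand, $C'-C''$ is numerically a multiple of $E'-E''$. So
$$4C'^2=(C'+C'')^2+(C'-C'')^2\leq 2C^2.$$

(2) We have $\wh C=\pi^*D$, so $D^2=\frac12\wh C^2$ and $K_Y\cdot D=-b$. Now apply adjunction.

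(3) If $b=0$, this follows from the list above.
By (1) and (2), the only case left to exclude is $\iota C=C$, $b=1$ and $C^2=\wh C^2=-2$.
Then $C$ passes through no isolated fixed point, and $2a-\mu^2=-2$ forces $a$ to be odd.
On the fiber over a point of order two, $C$ cuts out an invariant divisor of odd degree $a$. Such a divisor contains a fixed point, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor-reduced}
Every reduced curve on $X$ has self-intersection at least $-2$.
\end{corollary}
\begin{proof}
Suppose that exactly $\nu$ components have negative self-intersection. Each has square $-1$, so we may assume $\nu\geq2$.
Since $X$ has Picard number three, no three of them are pairwise disjoint. So their union has at most two connected components, and the self-intersection of the whole curve is at least $-\nu+2(\nu-2)\geq-2$.
\end{proof}

\subsection{The orbifold Miyaoka--Yau inequality}
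We use the following special case of a theorem of Langer.

\begin{theorem}[{\cite[Thm\,0.1 and (0.2.3)]{Lan}}]\label{thm-langer}
Let $C$ be a reduced curve on a smooth projective surface $V$, and let $\alpha\in(0,1]$ be rational.
Suppose that $\alpha\mult_xC\leq1$ for all $x$, and that a multiple of $K_V+\alpha C$ is effective. Then
$$(K_V+\alpha C)^2\leq 3\etop(V)-3\alpha\,\etop(C\setminus\Sing C).$$
\end{theorem}

Indeed, the condition on the multiplicities makes the pair $(V,\alpha C)$ log canonical, and the local orbifold Euler numbers of a log canonical pair are at most $1$.

\section{Quadratic upper bounds on the genus}\label{sec-quadratic}
In this section we prove \eqref{eq-main-1} and \eqref{eq-K2}. Both follow from the next two propositions. Part (2) of the first one is essentially \cite[Thm\,3.3]{LL}.

\begin{proposition}\label{prop-n}
Let $u\geq0$ be an integer such that $T\leq n+u$.
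\begin{enumerate}
\item If $n=1$ or $n\geq u+3$, then $g\leq 2\chi+2u+2$.
\item In all cases $g\leq \varphi(n):=n+2u+1+\dfrac{2\chi+u(u+1)}{n}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-orb}
We have
\begin{equation}\label{eq-orb-1}
\sum_i(3k_i-2)\leq 8\chi+3n.
\end{equation}
Moreover, for every integer $r$ with $1\leq r\leq \frac{g+1}{2}$,
\begin{equation}\label{eq-orb-2}
\sum_i\max\{k_i-r,0\}\leq n+\frac{12r-2}{5r-1}\,\chi.
\end{equation}
\end{proposition}

We derive the bounds from these statements before proving them.

\begin{proof}[Proof of \eqref{eq-K2}]
We show that \eqref{eq-K2} holds for every integer $u\geq0$ with $T\leq n+u$. By \eqref{eq-T}, this covers the value of $u$ in Theorem~\ref{thm-K2}.

The second term in \eqref{eq-K2} equals $\varphi(2)$. So by Proposition~\ref{prop-n} we may assume $3\leq n\leq u+2$. With $c=2\chi+u(u+1)$ we have
$$\varphi(n)-\varphi(2)=(n-2)\Big(1-\frac{c}{2n}\Big).$$
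Unless $\chi=u=1$, we have $c\geq 2u+4\geq 2n$, and hence $g\leq\varphi(2)$.
If $\chi=u=1$, then $n=3$ and $g\leq\lfloor 22/3\rfloor=7=\varphi(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,(1)]
By \eqref{eq-T} and the Miyaoka--Yau inequality, $T\leq n+u$ with $u=\lfloor 5\chi/2\rfloor$.
For $\chi=1,2,3$, inequality \eqref{eq-K2} gives $g\leq 11,30,48$ respectively, which implies \eqref{eq-main-1}. So let $\chi\geq4$.

Suppose that $n\neq2$. The function $\varphi$ is convex, and $\varphi(u+2)\leq4u+3$ because $2\chi\leq u$. Hence Proposition~\ref{prop-n} gives
$$g\leq\max\{7\chi+2,~\varphi(3),~10\chi+3\}\leq \frac{25}{12}\chi^2+\frac{13}{2}\chi+4.$$
This is stronger than \eqref{eq-main-1}.

Suppose that $n=2$. Put $s=\sqrt\chi\geq2$ and $r=\lceil s/3\rceil$. We may assume $g\geq 2r$.
By \eqref{eq-orb-2}, the numbers $y_i=\max\{k_i-r,0\}$ satisfy
$$y:=\sum y_i\leq 2+\frac{12}{5}\chi+\frac{2\chi}{5(5r-1)}\leq \frac{12}{5}s^2+\frac{3}{10}s+2.$$
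Since $k_i\leq r+y_i$ and $k_i-1\leq y+r-1$, equation \eqref{eq-gn} gives
$$2g\leq 2\chi+rT+y(y+r-1).$$
Inserting $r\leq\frac s3+1$ and $T\leq\frac52s^2+2$, and using $s\geq2$, we get
\[
2g\leq \frac{144}{25}s^4+3.1\,s^3+14.3\,s^2+2.6\,s+6\leq \frac{144}{25}s^4+4s^3+16s^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-n}]
(1) If $n=1$, then $\kappa\leq2$ by Lemma~\ref{lem-e}, and \eqref{eq-gn} gives $g\leq2\chi+2(u+1)$.

If $n\geq u+3$, then \eqref{eq-gn} and Lemma~\ref{lem-normal} give $2gn\leq4\chi+(g+3)(n+u)$. Thus
$$g\leq 3+\frac{4\chi+6u}{n-u}\leq 3+\frac43\chi+2u<2\chi+2u+3.$$

(2) Use \eqref{eq-gn} together with $\sum k_i(k_i-1)\leq T(T+1)\leq(n+u)(n+u+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-orb}]
Let $\alpha=1$ or $\alpha=\frac1{2r}$.
Carry out the canonical resolution only at points of multiplicity greater than $1/\alpha$, until none is left.
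Let $V$ be the resulting surface, $C\subset V$ the branch curve, and $I$ the set of indices of the blow-ups performed. Put $M=2\sum_{i\in I}k_i$. Then
$$\etop(V)=-K_V^2=|I|,\qquad K_V\cdot C=M-2n,$$
and by \eqref{eq-gn}
$$C^2=8\chi+4n-2M+4\sum_{i\notin I}k_i(k_i-1)\geq 8\chi+4n-2M.$$

Consider the effect of one of the remaining blow-ups on the smooth locus of the branch curve.
If the multiplicity is even, at most $2k_i$ points are added to it. If the multiplicity is odd, a proper Zariski open subset of the exceptional curve is added.
In both cases the Euler number increases by at most $2k_i$. So \eqref{eq-euler} gives
$$-\etop(C\setminus\Sing C)\leq 8\chi+2n-M.$$

Next, $(K_V+\alpha C)\cdot\Gamma=\alpha(2g+2)-2\geq0$.
Negative extremal rays are spanned by rational curves, so the minimal model program for the log canonical pair $(V,\alpha C)$ runs over $B$. It therefore cannot end with a Mori fiber space.
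By abundance for log surfaces (see \cite{Fuj}), a multiple of $K_V+\alpha C$ is effective. Theorem~\ref{thm-langer} now yields
$$-|I|+2\alpha(M-2n)+\alpha^2(8\chi+4n-2M)\leq 3|I|+3\alpha(8\chi+2n-M),$$
that is,
$$\sum_{i\in I}\Big(k_i-\frac{2}{\alpha(5-2\alpha)}\Big)\leq n+\frac{4(3-\alpha)}{5-2\alpha}\,\chi.$$

For $\alpha=1$ every index belongs to $I$, and this is \eqref{eq-orb-1}.
For $\alpha=\frac1{2r}$ we have $k_i\geq r$ if $i\in I$, and $k_i\leq r$ if $i\notin I$ by \eqref{eq-mono}.
Since $\frac{2}{\alpha(5-2\alpha)}=\frac{4r^2}{5r-1}\leq r$, we obtain \eqref{eq-orb-2}.
\end{proof}

\section{The sharp upper bound when $K_S^2\leq 8\chi+1$ or $\chi\leq2$}\label{sec-sharp}
This section is devoted to Theorem~\ref{thm-main}\,(2). We prove it in the following form.

\begin{theorem}\label{thm-sharp}
If $T\leq n+2\chi$, then $g\leq2\chi^2+4\chi+1$.
\end{theorem}

The proof rests on two statements about singularities. The first concerns branch curves with a single essential point. The second, in which $X$ is as in Section~\ref{sec-iota}, deals with the borderline case of two essential points.

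\begin{lemma}\label{lem-one}
If exactly one point $x_i$ is essential, then $k_i\leq n+2\chi$.
\end{lemma}

\begin{proposition}\label{prop-two}
Let $k\geq4$ be even, and let $Q\subset X$ be a reduced curve of class $(k^2+2,2;2k)$.
If $k=4$, assume also that every component of $Q$ has geometric genus one.
Then all singularities of $Q$ are negligible.
\end{proposition}

We postpone their proofs to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm-main}\,(2)]
By Theorem~\ref{thm-sharp} it suffices to show that $T\leq n+2\chi$.
If $K_S^2\leq8\chi+1$, this follows from \eqref{eq-T}.
Suppose that $\chi\leq2$ and $T\geq n+2\chi+1$.
Inequality \eqref{eq-orb-1} reads $3T+\ell\leq8\chi+3n$, so the number of blow-ups satisfies $\ell\leq2\chi-3\leq1$.
Then $\ell=1$ and $k_1=T+1$, contrary to Lemma~\ref{lem-one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Put $u=2\chi$ and $G=2\chi^2+4\chi+2$, and suppose that $g\geq G$. We have
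\begin{equation}\label{eq-two}
\sum k_i(k_i-1)\leq(n+u)(n+u-1)+2,
\end{equation}
with equality only if there are exactly two essential points, with $k_i$ equal to $n+u$ and $2$.
If there is at most one essential point, this follows from Lemma~\ref{lem-one}. Otherwise it follows from $T\leq n+u$ by convexity. So \eqref{eq-gn} gives
$$g\leq\psi(n):=n+2u-1+\frac{u^2+2}{n},\qquad\text{where }\psi(2)=G.$$

We claim that $n=2$.
If $\chi\geq2$, then $6\chi+2<G$, so $2\leq n\leq u+2$ by Proposition~\ref{prop-n}\,(1).
In this range $2n<u^2+2$, so $\psi(n)<\psi(2)$ unless $n=2$.

Now let $\chi=1$. Proposition~\ref{prop-n}\,(1) and the values $\psi(2)=\psi(3)=8$, $\psi(4)=\frac{17}2$ show that $g=8$.
By Lemma~\ref{lem-normal} we have $\kappa\leq5$, and by \eqref{eq-gn}
$$8n\leq2+\kappa(n+2).$$
If $\kappa=5$, this gives $n\leq4$. But a point with $k_i=5$ must be infinitely near to a point of $P$ with $k_j=4$, so $n+2\geq T\geq7$, a contradiction.
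Thus $\kappa\leq4$ and $n\leq2$.
If $n=1$, then $\kappa\leq2$, and there are three essential points by \eqref{eq-gn}. Then \eqref{eq-orb-1} gives $12\leq11$. This proves the claim.

It follows that $g=G$ and that equality holds in \eqref{eq-two}.
So there are exactly two essential points, with $k_i$ equal to $k:=2\chi+2$ and to $2$.
Since $n<g$ and $g+n$ is even, Lemma~\ref{lem-e} gives $e=0$.
By \eqref{eq-mono}, the point with $k_i=k$ is a point $p$ of $P$, and we blow it up first.
It lies on no minimal section, because $C_0\cdot R=C_0\cdot(R-C_0)=2$.
The curve $R_1\subset X$ has class $(2g+2,2;2k)=(k^2+2,2;2k)$, and it has a non-negligible singularity.
For $\chi\geq2$ this contradicts Proposition~\ref{prop-two}.

For $\chi=1$ we must check the extra hypothesis of that proposition.
The two essential points already give equality in \eqref{eq-orb-1}, so $\ell=2$.
Let $\mathcal E_1,\mathcal E_2\subset\wt P$ be the total transforms of the exceptional curves, so that $\wt R=R-8\mathcal E_1-4\mathcal E_2$.
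An irreducible curve in a fiber of $\wt P\to B$ has class $\mathcal E_1$, $\mathcal E_2$, $\mathcal E_1-\mathcal E_2$ or $\Gamma-\epsilon_1\mathcal E_1-\epsilon_2\mathcal E_2$ with $\epsilon_i\in\{0,1\}$.
Each of these classes has non-positive square and meets $\wt R$ positively, so it is not the class of a component of the smooth curve $\wt R$.
Hence all components of $\wt R$ dominate $B$. By \eqref{eq-euler} we have $\etop(\wt R)=0$, so they all have genus one.
Thus Proposition~\ref{prop-two} applies and again gives a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-one}]
Write $k=k_i$, and suppose that $k\geq n+2\chi+1\geq4$.
By \eqref{eq-mono}, the essential point is a point $p$ of $P$. Hence $2k\leq g+1$. In particular $n<g$, and so $e\leq0$.
By \eqref{eq-gn},
$$(2k-1)n\leq gn=2\chi+k(k-1)\leq k^2-n-1.$$
So $k>2n$, and Lemma~\ref{lem-e} gives $e=0$.

Since $C_0\cdot R=C_0\cdot(R-C_0)=n$, the multiplicity of $R$ at a point of a minimal section is at most $n+1$. So $p$ lies on no minimal section.
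On the blow-up $X$ of $P$ at $p$, the reduced curve $R-2kE$ has self-intersection
$$4(g+1)n-4k^2=8\chi+4n-4k\leq-4.$$
This contradicts Corollary~\ref{cor-reduced}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-two}]
Write $F=F_k$. Then $Q\equiv F+2C_0$ and $F\cdot Q=4$. As $k$ is even, $F\cdot C$ is even for every curve $C$.

\vspace{1mm}
\emph{Step 1: $F$ is the class of a fiber.}
For an irreducible curve $C$ with $b\geq1$, we have $F\cdot C\geq-1$ by \eqref{eq-F} and Lemma~\ref{lem-curves}\,(3). Hence $F\cdot C\geq0$.
Among the curves with $b=0$, only $Z$ needs attention. As $Q$ is reduced,
$$2N-2k=F\cdot Z=Q\cdot Z\geq Z^2=-1.$$
So $N\geq k$ whenever $Z$ exists, and $F$ is nef.

By \eqref{eq-L}, the divisor $L_{k^2,k}$ on the rational surface $Y$ is nef, with square $0$ and canonical degree $-2$. It is therefore the fiber class of a $\bbp^1$-fibration $Y\to\bbp^1$, which contracts the curves $\bar E_i$.
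This induces a morphism $\theta:X\to\bbp^1$ with fibers of class $F$ and with $\theta\circ\iota=\theta$.

\vspace{1mm}
\emph{Step 2: every component of $Q$ is $\iota$-invariant or a minimal section.}
A component $C$ satisfies $F\cdot C\leq4$ and $b\leq2$. If $b=0$, then $C$ is a minimal section or the invariant curve $Z$, since the other curves with $b=0$ have $F\cdot C\geq2k$.

Suppose that $b\geq1$ and $\iota C\neq C$. By \eqref{eq-F} and Lemma~\ref{lem-curves}\,(1),
$$4b\geq b\,(F\cdot C)\geq\mu+(\mu-kb)^2\geq kb.$$
So $k=F\cdot C=4$, and $a$ is even by \eqref{eq-F}. The second part of Lemma~\ref{lem-curves}\,(1) now gives
$4b\geq2\mu+(\mu-4b)^2\geq8b-1$, which is absurd.

\vspace{1mm}
Assume from now on that $x$ is a non-negligible singular point of $Q$. The description of such points in Section~\ref{sec-inv} has the following consequence.
\begin{itemize}
\item[$(*)$] If a component $W$ of $Q$ has multiplicity $1$ or $2$ at $x$, then $\big(W\cdot(Q-W)\big)_x\geq3$. Equality forces $\mult_xW=1$ and $\mult_x(Q-W)=3$.
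\end{itemize}
Since $C_0\cdot(Q-C_0)=2$, no minimal section contained in $Q$ passes through $x$. So all components through $x$ are invariant.

\vspace{1mm}
\emph{Step 3: components through $x$ which lie in a fiber of $\theta$.}
Let $W\equiv(a,b;\mu)$ be such a component. Then $W^2\leq0$, and the image of $W$ in $Y$ is a smooth rational curve.
We have $\mult_xW\leq2$. This is clear if $x$ is not an isolated fixed point, and otherwise it follows from $\wh W^2\geq-4$.

If $b=2$, then $W^2\geq0$ by Lemma~\ref{lem-curves}\,(2), so $\mu=2k$ by \eqref{eq-F}.
Then $Q-W$ has $b=\mu=0$, so it consists of minimal sections and misses $x$. This contradicts $(*)$.

Hence $b\leq1$, and $W\cdot(Q-W)=2b-W^2\leq3$. By $(*)$ and \eqref{eq-F} we get
\begin{equation}\label{eq-W}
b=1,\quad W^2=-1,\quad\mu=k\pm1,\quad\big(W\cdot(Q-W)\big)_x=3,
\end{equation}
and moreover $\mult_xW=1$ and $\mult_x(Q-W)=3$.
Two such components $W,W'$ would have different classes, so their values of $\mu$ would add up to $2k$.
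Then $Q-W-W'$ would consist of minimal sections, giving $\mult_xQ=2$. So there is at most one such $W$.

Let $Q_h$ be the sum of the components through $x$ which are not contracted by $\theta$. Whether or not $W$ exists, we conclude that $\mult_xQ_h\geq3$.

\vspace{1mm}
\emph{Step 4: $x$ is a quadruple point lying on $E$.}
The curve $Q_h$ is invariant, $F\cdot Q_h\leq4$, and $\theta(\iota x)=\theta(x)$. Therefore $\iota x=x$, and the fiber of $\theta$ through $x$ is smooth at $x$.
Since $d\theta$ vanishes at the isolated fixed points, $x\in E$.

Choose coordinates $(t,v)$ at $x$ with $\iota(t,v)=(-t,v)$. Then $y=t^2$ and $v$ are coordinates on $Y$.
Invariant curves other than $E$ are pulled back from $Y$, so their local intersection numbers at $x$ are even.
By \eqref{eq-W}, the component $W$ does not exist.
Thus near $x$ the curve $Q=Q_h$ has an equation $\xi(t^2,v)=0$. Here $\xi(y,v)$ has multiplicity at most $2$, because the image of $Q_h$ has degree at most $2$ over $\bbp^1$.

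Suppose that $x$ is a triple point with an infinitely near triple point.
The cubic part of $\xi(t^2,v)$ is a cube and a combination of $v^3$ and $t^2v$, hence a multiple of $v^3$.
In the chart $v=tv'$, a monomial $y^iv^j$ of $\xi$ contributes $t^{2i+j-3}v'^j$ to the strict transform. So $i+j\geq3$ for all monomials of $\xi$, a contradiction.

Hence $\mult_xQ=4$ and $\xi\in(y^2,yv^2,v^4)$. In particular, the singularity $\xi=0$ on $Y$ has $\delta$-invariant at least $2$.

\vspace{1mm}
\emph{Step 5: conclusion.}
Suppose that $Q_h$ is reducible. Then it has two components, each with $F\cdot C=2$ and each with a double point at $x$. So they meet with multiplicity at least $4$.
Being singular, both have $b=1$. By \eqref{eq-F} we have $C^2=2-(\mu-k)^2$, and so $C^2\geq1$ by Lemma~\ref{lem-curves}\,(3).
Then $C\cdot(Q-C)=4-C^2\leq3$, a contradiction.

So $C=Q_h$ is irreducible, with $F\cdot C=4$ and $b\in\{1,2\}$. Its image $D\subset Y$ has $p_a(D)\geq2$ by Step 4. By Lemma~\ref{lem-curves}\,(2) and \eqref{eq-F},
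$$4+2b\leq4p_a(D)-4+2b=\wh C^2\leq C^2=4b-(\mu-kb)^2.$$
Hence $b=2$, $\mu=2k$, and equality holds throughout.
This means that $a=k^2+2$, that $C$ passes through no isolated fixed point, and that $p_a(D)=2$. By Step 4, $D$ is rational.

The normalization $C^\nu$ is therefore a double cover of $\bbp^1$ with involution $\iota$. It has positive genus because it dominates $B$.
All its ramification points lie over $E$, and so they map to $0\in B$.
Their differences generate the $2$-torsion subgroup of the Jacobian $J$ of $C^\nu$. Hence the induced homomorphism $J\to B$ is divisible by $2$.
It follows that $C^\nu\to B$ factors through multiplication by $2$ on $B$, so its degree $a$ is divisible by $4$.
This is impossible, since $a=k^2+2$ with $k$ even.
\end{proof}

\section{Hyperelliptic Albanese fibrations attaining the bounds}\label{sec-example}
We now construct the surfaces that complete the proofs of Theorems~\ref{thm-main} and~\ref{thm-K2}.

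\begin{example}\label{example}
For all integers $\chi\geq1$ and $3\leq k\leq2\chi+2$, there is a minimal surface $S$ of general type with
$$q(S)=1,\qquad\chi(\cO_S)=\chi,\qquad K_S^2=4\chi+2k-6,$$
whose Albanese fibration is hyperelliptic of genus $g=\chi+\frac{k(k-1)}2$.
\end{example}

Taking $k=u+3$ gives the last assertion of Theorem~\ref{thm-K2}. Taking $k=2\chi+2$ gives Theorem~\ref{thm-main}\,(3), and with it the last assertion of Corollary~\ref{cor-chi=1}.

We use the surfaces $X$ and $Y$ of Section~\ref{sec-iota}, for a character $\rho$ of infinite order.
With $g$ as above and $j=2\chi+2-k\geq0$, we have $2g+2=k^2+j$. Put $L=L_{2g+2,k}$, so that
$$\pi^*L\equiv F_k+jC_0,\qquad L^2=2j,\qquad K_Y\cdot L=-2.$$

\begin{lemma}\label{lem-free}
The linear system $|L|$ is base-point-free.
\end{lemma}
\begin{proof}
We first check that $F_k+jC_0$ is nef.
The only irreducible curves on $X$ with $b=0$ are $E$ and the two minimal sections, and these meet the class positively.
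If $b\geq1$, then $F_k\cdot C\geq-1$ by \eqref{eq-F} and Lemma~\ref{lem-curves}\,(3). This suffices when $j\geq1$.
When $j=0$, the integer $k$ is even, so $F_k\cdot C$ is even and hence non-negative.

The invariant form $dz\wedge dw/w$ descends to a $2$-form on $Y$ without zeros, so $-K_Y$ is effective.
By a theorem of Harbourne \cite[Thm\,III.1(a)]{Har}, on a smooth projective rational surface with effective anticanonical divisor, every nef divisor of anticanonical degree at least $2$ is base-point-free. This applies to $L$.
\end{proof}

A general member of $|L|$ is smooth, transversal to $\bar E$, and disjoint from $\bar E_1,\dots,\bar E_7$.
Its preimage is therefore a smooth curve $\wt R\subset X$ of class $(2g+2,2;2k)$.
Since $\Pic^0B$ is divisible, $\cO_X(\wt R)$ has a square root $\delta\equiv(g+1,1;k)$.

\begin{lemma}\label{lem-q}
The square root $\delta$ can be chosen so that $H^1(X,\delta^{-1})=0$.
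\end{lemma}
\begin{proof}
If $j\geq1$, then $\delta$ is nef and big, and any choice works by the Kawamata--Viehweg vanishing theorem.

Let $j=0$. Then $k$ is even and $|L|$ is a $\bbp^1$-fibration of $Y$. The curve $\wt R$ is a fiber of the induced morphism $\theta:X\to\bbp^1$. The fibers of $\theta$ are connected, because $L\cdot\bar E>0$.

After renumbering the $\bar E_i$, the fiber of $Y\to B/\{\pm1\}$ over the image of a point of order two has the form $2\Theta+\bar E_1+\bar E_2$. Put
$$L'=-\frac{k^2}{4}K_Y+\Theta-\frac k2\bar E.$$
Then $L$ is linearly equivalent to $2L'+\bar E_1+\bar E_2$, and $L'^2=K_Y\cdot L'=-1$.
As $(K_Y-L')\cdot L=-2$, we have $h^2(L')=0$. So $L'$ is effective by Riemann--Roch.
Pulling back to $\wh X$ and pushing forward to $X$, we obtain an effective divisor $\Delta$ such that $2\Delta$ is a fiber of $\theta$. We take $\delta=\cO_X(\Delta)$.

Since $\Delta\cdot C_0=1$, no divisor is numerically equivalent to $c\Delta$ with $0<c<1$.
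By Zariski's lemma $\Delta$ is thus $1$-connected, and so $h^0(\cO_\Delta)=1$.
Some component of $\Delta$ dominates $B$, so the map $H^1(\cO_X)=H^1(\cO_B)\to H^1(\cO_\Delta)$ is injective.
The lemma now follows from the exact sequence $0\to\delta^{-1}\to\cO_X\to\cO_\Delta\to0$.
\end{proof}

To finish the construction of Example~\ref{example}, let $S\to X$ be the double cover defined by $(\wt R,\delta)$.
It is smooth, and $S\to B$ is a hyperelliptic fibration of genus $g$.
The divisor $K_S$ is the pull-back of $K_X+\delta\equiv(g-1,1;k-1)$.
The irreducible curves in the fibers of $X\to B$ have classes $\Gamma$, $E$ and $\Gamma-E$. On these, $K_X+\delta$ has degrees $g-1$, $k-1$ and $g-k$, all positive.
As every rational curve on $S$ lies in a fiber, $S$ is minimal. By \cite[V.22]{BHPV},
\begin{align*}
\chi(\cO_S)&=\tfrac12\,\delta\cdot(K_X+\delta)=g-\tfrac12k(k-1)=\chi,\\
K_S^2&=2(K_X+\delta)^2=4\chi+2k-6>0.
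\end{align*}
So $S$ is of general type. Finally, $q(S)=q(X)+h^1(X,\delta^{-1})=1$ by Lemma~\ref{lem-q}, and hence $S\to B$ is the Albanese fibration of $S$.

\end{document}
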